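\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbr}{\mathbb R}
\newcommand{\bbc}{\mathbb C}
\newcommand{\bbt}{\mathbb T}
\newcommand{\cala}{\mathcal A}
\newcommand{\calf}{\mathcal F}
\newcommand{\cals}{\mathcal S}
\newcommand{\Lie}{\mathcal L}
\DeclareMathOperator{\re}{Re}

\title{Cone Potentials in Sasaki Geometry and $\cals$-Stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Boyer, Huang and T{\o}nnesen-Friedman that a compact Sasaki manifold with $b_1=0$ and $h^{0,2}_B=0$ is $\cals$-stable. We solve one linear elliptic equation to deform the complex cone, and then average its K\"ahler potential over a torus. No earlier stability theorem is used. The argument yields a neighborhood of the Reeb flow in which every isometric transversely holomorphic flow is Sasakian.
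\end{abstract}

\maketitle

\section{Introduction}

Kodaira and Spencer \cite{KoSp60} showed that the K\"ahler condition is open in families of compact complex manifolds. El Kacimi Alaoui and Gmira \cite{ElKGm97} extended this to homologically oriented transversely K\"ahler foliations, for deformations that keep the smooth foliation fixed. The Reeb flow of a Sasakian structure is such a foliation, but Nozawa \cite{Noz14} observed that nearby transversely K\"ahler flows need not be Sasakian.

Following Boyer, Huang and T{\o}nnesen-Friedman \cite{BHT21}, we call a Sasakian structure $\cals$ {\bf $\cals$-stable} if all transversely K\"ahler flows close enough to its Reeb flow are Sasakian. By the convention of \cite[Remark 2.3]{BHT21} these flows are {\bf isometric}, that is, spanned by a nowhere vanishing Killing field of some Riemannian metric. The main stability result of that paper, its Theorem 1.2, is that $\cals$ is $\cals$-stable when $b_1(M)=0$ and $h^{0,2}_B=h^{2,0}_B=0$.

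The proof given there has two parts. The fourth order operator of Kodaira and Spencer, in the transverse form of \cite{ElKGm97}, is used to control the basic Hodge numbers, so that the basic Euler class keeps type $(1,1)$. The Sasakian structures are then supplied by the main theorem of \cite{Noz14}. That theorem concerns smooth families of Riemannian flows, and rests on the deformation invariance of tautness and on the spectral theory of families of elliptic operators. See also \cite{vCo13} for the case of a fixed foliation and \cite{Raz19} for the variation of basic Hodge numbers. The main difficulty is that the space of basic forms jumps when the foliation moves. This suggests

\begin{question}
Can $\cals$-stability be proved without studying the basic cohomology of the deformed flows?
\end{question}

We show that it can, and obtain the theorem in the following form.

\begin{theorem}\label{main}
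Let $(M,\cals)$ be a compact Sasaki manifold with $b_1(M)=0$ and $h^{0,2}_B=0$. Then the Reeb flow of $\cals$ has a $C^\infty$ neighborhood, in the space of all transversely holomorphic flows on $M$, in which every isometric flow is Sasakian. In particular, $\cals$ is $\cals$-stable.
\end{theorem}

The foliation is allowed to move. The deformed flow is not assumed to be transversely K\"ahler, and its metric need not be close to that of $\cals$. For the Kuranishi family $(\calf_t,\bar J_t)$ of \cite{GHS83} we get

\begin{corollary}\label{kur}
Under the same hypotheses, the following are equivalent for all $t$ in a neighborhood of the base point of the Kuranishi space: $(\calf_t,\bar J_t)$ is Sasakian; it has a transverse K\"ahler metric; $\calf_t$ is a Riemannian foliation.
\end{corollary}

\begin{remark}
Definition 3.4 of \cite{BHT21} restates $\cals$-stability by asking that all nearby points of the Kuranishi space be Sasakian. It comes after the assertion (Theorem 3.3 there) that all these points are isometric transversely K\"ahler flows. Whenever that assertion holds, Corollary \ref{kur} gives the restated property too. However, the assertion can fail when the foliation moves. Section \ref{hopf} shows that the stability theorem is false for the round $S^3$ if non-Riemannian flows are admitted. We therefore use the definition above, which is the one in the introduction of \cite{BHT21}.
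\end{remark}

The proof has three steps. The two hypotheses kill the second cohomology of an elliptic complex on $M$ which, unlike the basic complex, varies continuously with the flow (Lemma \ref{vanish}). Hence every nearby flow comes from a complex structure on $M\times\bbr$ for which the original cone potential is still strictly plurisubharmonic (Lemma \ref{open}). If the flow is isometric, averaging this potential produces a Sasakian structure (Proposition \ref{crit}). Averaging preserves plurisubharmonicity, so the last step needs no estimates.

Each ingredient has a history. The elliptic complex is standard in the theory of transversely holomorphic foliations \cite{DuKa79,GM80}. The idea of using its second cohomology to put a complex structure on $M\times\bbr$ is due to Haefliger and Sundararaman \cite{HaSu85}. Keeping the potential fixed while the complex structure moves is the argument of Ornea and Verbitsky \cite{OrVe10} for locally conformally K\"ahler manifolds with potential. The averaging step is modeled on Grauert's treatment of negative line bundles \cite{Gra62}, and is close to the criteria for Vaisman metrics of Kamishima and Ornea \cite{KaOr05} and Istrati \cite{Ist18}. Our contribution is to combine these ideas into a proof of Theorem \ref{main}.

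Section \ref{hk}, which is independent of the rest, gives a brief proof of the companion result of \cite{BHT21} that transverse hyperk\"ahler structures are $\cals$-unstable. We do not treat the statements of that paper on the smoothness of Kuranishi spaces.

\section{Transversely Holomorphic Flows and Sasakian Structures}

Throughout, $M$ is a closed connected manifold of dimension $2n+1$. A {\bf transversely holomorphic flow} $(\calf,\bar J)$, or simply a flow, is an orientable one dimensional foliation $\calf$ with foliated charts $(x,z)\in\bbr\times\bbc^n$ whose transverse coordinates $z$ change holomorphically. Here $\bar J$ is the induced complex structure on $TM/T\calf$. We identify the flow with the involutive subbundle
$$E=\operatorname{span}_\bbc\{\partial_x,\partial_{\bar z_1},\dots,\partial_{\bar z_n}\}\subset T_\bbc M,$$
which satisfies
\begin{equation}\label{ell}
E+\bar E=T_\bbc M,\qquad E\cap\bar E=T_\bbc\calf .
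\end{equation}
Two flows are close if these subbundles are $C^\infty$ close.

The flow is {\bf Sasakian} if there is a real 1-form $\eta$, nowhere zero on $T\calf$, such that $d\eta$ is a transverse K\"ahler form. This is the usual description of a Sasakian structure \cite{BG08}: the bundle $E\cap\ker\eta$ is then a strictly pseudoconvex CR structure preserved by the Reeb field of $\eta$, which spans $T\calf$. Sasakian flows are isometric.

The proof of Theorem \ref{main} relies on three classical facts.
\begin{enumerate}
\item[(A)] For an elliptic complex of first order operators on $M$, the Laplacian $\Delta$ is elliptic and each cohomology class has a unique harmonic representative. In a degree where the cohomology vanishes, $\Delta:W^{m+2}\to W^m$ is an isomorphism of $L^2$ Sobolev spaces \cite[Chapter IV]{Wel80}.
\item[(B)] On a compact Sasaki manifold the complex basic cohomology satisfies $H^1_B\cong H^{1,0}_B\oplus H^{0,1}_B$, where $H^{p,q}_B$ is basic Dolbeault cohomology \cite{ElK90}. We apply this only to the undeformed structure.
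\item[(C)] The isometry group of a closed Riemannian manifold is a compact Lie group acting smoothly (Myers--Steenrod).
\end{enumerate}

\subsection{The Elliptic Complex of a Flow}
Put $\cala^q=C^\infty(M,\Lambda^qE^*)$. As $E$ is involutive, the rule $d_E(\theta|_E)=(d\theta)|_E$ defines a differential on $\cala^\bullet$, with cohomology $H^q(E)$. Its symbol at a real covector $\tau\ne0$ is exterior multiplication by $\tau|_E$, which is nonzero by \eqref{ell}. So the complex is elliptic.

Let $\xi$ be a vector field spanning $T\calf$. Its flow preserves $E$, and $\Lie_\xi=d_E\iota_\xi+\iota_\xi d_E$ on $\cala^\bullet$. The elements of $\cala^q$ killed by $\iota_\xi$ and $\Lie_\xi$ are those of the local form $\sum\gamma_K(z)\,d\bar z_K$. They are the basic $(0,q)$-forms, and on them $d_E=\bar\partial$. In particular a closed element killed by $\iota_\xi$ is basic. A closed function is locally a holomorphic function of $z$, so it is constant by the maximum principle.

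\begin{lemma}\label{inv}
If $\xi$ is a Killing field spanning $T\calf$, then every class in $H^q(E)$ has a representative $\gamma$ with $d_E\iota_\xi\gamma=0$.
\end{lemma}

\begin{proof}
Take $\gamma$ harmonic for a metric preserved by $\xi$. The flow of $\xi$ commutes with the Laplacian, so $\Lie_\xi\gamma=d_E\iota_\xi\gamma$ is both harmonic and exact. Hence it vanishes.
\end{proof}

\begin{lemma}\label{vanish}
If $E$ is Sasakian, $b_1(M)=0$ and $h^{0,2}_B=0$, then $H^2(E)=0$.
\end{lemma}

\begin{proof}
A function with basic differential is basic, so $H^1_B$ injects into $H^1(M,\bbc)=0$. By (B), $H^{0,1}_B=0$. Let $\eta$ be the contact form and $\xi$ the Reeb field, and note that $(d\eta)|_E=0$. Represent a class in $H^2(E)$ by $\gamma$ as in Lemma \ref{inv}. Then $\iota_\xi\gamma$ is a $\bar\partial$-closed basic $(0,1)$-form, so $\iota_\xi\gamma=\bar\partial f$ with $f$ basic. The cohomologous element
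$$\gamma+d_E(f\eta|_E)=\gamma+\bar\partial f\wedge\eta|_E$$
is killed by $\iota_\xi$. It is thus a $\bar\partial$-closed basic $(0,2)$-form, and is exact because $h^{0,2}_B=0$.
\end{proof}

\subsection{The Cone and its Potential}
Let $X=M\times\bbr$, with projections $\pi:X\to M$ and $s:X\to\bbr$, and put $R=\partial_s$. Suppose that $\alpha\in\cala^1$ satisfies
\begin{equation}\label{adm}
d_E\alpha=0,\qquad \re\alpha(v)\neq0\quad\text{for all nonzero } v\in T\calf .
\end{equation}
Consider the bundle of rank $n+1$ on $X$ given by
\begin{equation}\label{cone}
T^{0,1}=\{\hat v=v-i\alpha(v)R\ :\ v\in E\}.
\end{equation}
The second condition in \eqref{adm} says that $T^{0,1}$ contains no nonzero real vector. The first says that $[\hat v,\hat w]=\widehat{[v,w]}$ for sections $v,w$ of $E$. So $T^{0,1}$ is the $(-i)$-eigenbundle of an integrable complex structure $I$. The field $R$ preserves $I$, and by integrability so does $IR$.

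Let $\zeta$ be the real vector field tangent to $\calf$ with $\re\alpha(\zeta)=1$. The imaginary part of $I\hat\zeta=-i\hat\zeta$ gives
\begin{equation}\label{IR}
IR=\zeta+uR,\qquad\text{where }\alpha(\zeta)=1+iu.
\end{equation}
Since $\pi_*T^{0,1}=E$, the projection $TX\to TM/T\calf$ is complex linear. Its kernel is spanned by $R$ and $IR$.

For a real function $\psi$ on $X$ put $d^c\psi=-d\psi\circ I$. Then $dd^c\psi$ is a real $(1,1)$-form, and
\begin{equation}\label{exp}
e^{-\psi}dd^ce^\psi=d\psi\wedge d^c\psi+dd^c\psi .
\end{equation}
If $R\psi=1$, the complex subbundle $H_\psi=\ker d\psi\cap\ker d^c\psi$ is complementary to the span of $R$ and $IR$, so it projects isomorphically onto $TM/T\calf$. The form $d\psi\wedge d^c\psi$ is semipositive with null space $H_\psi$.

\begin{definition}
An element $\alpha\in\cala^1$ is a {\bf positive form} for $E$ if it satisfies \eqref{adm} and $dd^ce^s>0$ on $(X,I)$.
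\end{definition}

\begin{proposition}\label{crit}
A flow is Sasakian if and only if it is isometric and has a positive form.
\end{proposition}

\begin{proof}
If $E$ is Sasakian, then $\alpha=\eta|_E$ satisfies \eqref{adm}. We have $d^cs(\hat v)=i\,ds(\hat v)=\eta(v)$, so the real forms $d^cs$ and $\pi^*\eta$ agree. For $\psi=s$ the two terms on the right of \eqref{exp} are therefore semipositive with complementary null spaces, and $\alpha$ is positive.

Conversely, let $\alpha$ be positive, and let $\xi$ be a Killing field of a metric $g$ which spans $T\calf$. Choose its sign so that $\re\alpha(\xi)>0$.

\smallskip
{\it Step 1: the field $IR$.} By Lemma \ref{inv} we can write $\alpha=\gamma+d_E(a+ib)$, where $a,b$ are real functions and $\gamma(\xi)$ is closed, hence constant. Evaluating $\re\alpha(\xi)=\re\gamma(\xi)+\xi a$ at a maximum of $a$ shows that $\re\gamma(\xi)>0$. Rescale $\xi$ by a positive constant so that $\gamma(\xi)=1+ic$ with $c\in\bbr$, and put $h=b-ca$. Then
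$$\alpha(\xi)=(1+ic)(1+\xi a)+i\,\xi h .$$
Thus $\zeta=\xi/(1+\xi a)$ and $u=c+\zeta h$, and \eqref{IR} becomes
\begin{equation}\label{V}
IR-cR=\zeta+(\zeta h)R .
\end{equation}

\smallskip
{\it Step 2: a torus of biholomorphisms.} The tensors
$$\theta=g(\xi,\cdot)/g(\xi,\xi),\qquad g^T=g-g(\xi,\xi)\,\theta\otimes\theta$$
are $\xi$-invariant. As $g^T(\xi,\cdot)=0$, we also have $\Lie_\zeta g^T=0$. As $\theta(\xi)=1$, we have $\iota_\xi d\theta=0$. So $\beta=\theta+da$ satisfies $\beta(\zeta)=1$ and $\iota_\zeta d\beta=0$, and $\zeta$ is a Killing field of the metric $g^T+\beta\otimes\beta$. By (C) the closure of its flow is a torus $\bbt$. Let $k\in\bbt$ act on $X$ by
$$k(p,s)=\bigl(kp,\ s+h(kp)-h(p)\bigr).$$
This action commutes with the flow of $R$. By \eqref{V}, the flow of $\zeta$ acts as the flow of $IR-cR$, which preserves $I$. By continuity all of $\bbt$ preserves $I$.

\smallskip
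{\it Step 3: averaging.} Using Haar measure, define $\psi$ on $X$ by
$$e^\psi=\int_\bbt k^*e^s\,dk .$$
Then $dd^ce^\psi=\int_\bbt k^*(dd^ce^s)\,dk>0$ and $R\psi=1$. Since $\psi$ is $\bbt$-invariant, $(IR)\psi=c$. The real 1-form $d^c\psi+c\,d\psi$ is therefore $R$-invariant, vanishes on $R$, and takes the value $1+c^2$ on $IR$. So it equals $\pi^*\eta$ for a real 1-form $\eta$ on $M$ with $\eta(\zeta)=1+c^2>0$.

The form $\pi^*d\eta=dd^c\psi$ has type $(1,1)$, so $d\eta$ restricts to zero on $E$, and by conjugation on $\bar E$. By \eqref{ell} this gives $\iota_\zeta d\eta=0$, and so $d\eta$ is basic of type $(1,1)$. By \eqref{exp}, $\pi^*d\eta$ is positive on $H_\psi$. Hence $d\eta$ is a transverse K\"ahler form, and $E$ is Sasakian.
\end{proof}

\section{Deformations of Transversely Holomorphic Flows}

\subsection{Persistence of Positive Forms}
The flows in the next lemma need not be Riemannian.

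\begin{lemma}\label{open}
If a flow $E_0$ has a positive form $\alpha_0$ and $H^2(E_0)=0$, then every flow $E$ close enough to $E_0$ has a positive form.
\end{lemma}

\begin{proof}
Fix a Riemannian metric on $M$ and an integer $m>\dim M$. For $E$ near $E_0$, orthogonal projection is an isomorphism $E_0\to E$. Through it we regard $d_E$ as an operator $D$ on sections of the fixed bundle $\Lambda^\bullet E_0^*$. Then $D^2=0$, and the coefficients of $D$ tend in $C^\infty$ to those of $d_{E_0}$ as $E\to E_0$. So the Laplacian in degree two,
$$\Delta=DD^*+D^*D:W^{m+2}\longrightarrow W^m,$$
tends in operator norm to that of $E_0$, which is invertible by (A). Hence $\Delta$ has a uniformly bounded inverse for $E$ near $E_0$. Put
$$\sigma=\Delta^{-1}D\alpha_0,\qquad \alpha=\alpha_0-D^*\sigma .$$
Both are smooth by elliptic regularity. We have $D\alpha=\Delta\sigma-DD^*\sigma=D^*D\sigma$, and so
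$$\|D\alpha\|^2_{L^2}=\langle D\alpha,D^*D\sigma\rangle=\langle D^2\alpha,D\sigma\rangle=0 .$$
Thus $\alpha$ is closed.

As $E\to E_0$ we have $D\alpha_0\to0$ in $W^m$. Hence $\alpha\to\alpha_0$ in $W^{m+1}$, and therefore in $C^1$. So \eqref{adm} holds for $E$ near $E_0$, and the $R$-invariant complex structure defined by \eqref{cone} tends in $C^1$ to that of $(E_0,\alpha_0)$. It follows that $dd^ce^s>0$ at all points of the compact set $M\times\{0\}$ when $E$ is close enough to $E_0$. Translations in $s$ are holomorphic and multiply this form by positive constants, so it is positive on all of $X$.
\end{proof}

\subsection{Proof of Theorem \ref{main} and Corollary \ref{kur}}
The Reeb flow $E_0$ of $\cals$ has a positive form by Proposition \ref{crit}, and $H^2(E_0)=0$ by Lemma \ref{vanish}. By Lemma \ref{open} every flow in some neighborhood of $E_0$ has a positive form. By Proposition \ref{crit} the isometric ones among them are Sasakian. This proves Theorem \ref{main}.

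For the corollary, the members of the Kuranishi family lie in this neighborhood when $t$ is near the base point. Sasakian flows are transversely K\"ahler, and these are Riemannian. It remains to see that a Riemannian flow on $M$ is isometric. \'Alvarez L\'opez \cite{Alv92} proved that a Riemannian foliation of a closed manifold with $H^1_B=0$ has a bundle-like metric with minimal leaves. This applies because $H^1_B$ injects into $H^1(M)=0$. For a flow, the unit tangent field of such a metric is Killing. \qed

\subsection{The Need for a Transverse Metric}\label{hopf}
The following example is classical. For $\mu\in\bbc$ near $1$, the complex orbits of $z_1\partial_{z_1}+\mu z_2\partial_{z_2}$ meet the unit sphere $S^3\subset\bbc^2$ transversally, and cut out a smooth family of flows $E_\mu$. The flow $E_1$ is the Reeb flow of the round sphere, which has $b_1=h^{0,2}_B=0$. The circle $z_2=0$ is a leaf of $E_\mu$ whose holonomy has derivative $e^{2\pi i\mu}$. For $\mu\notin\bbr$ this does not have modulus one, so $E_\mu$ is not Riemannian, and in particular not Sasakian. By versality \cite{GHS83}, such flows occur in every neighborhood of the base point of the Kuranishi space. Thus the restriction to flows with a transverse metric cannot be dropped.

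\section{Transverse Hyperk\"ahler Holonomy}\label{hk}

The next statement contains the instability assertion of \cite[Theorem 1.4]{BHT21}. We use the twistor family, as that paper does, and detect Nozawa's obstruction \cite{Noz14}, the $(0,2)$ part of the basic Euler class, by Stokes' theorem.

\begin{proposition}
Let $(M,\cals)$ be a compact Sasaki manifold of dimension $4l+1\ge5$ with transverse holonomy contained in $Sp(l)$. Then $\cals$ is not $\cals$-stable.
\end{proposition}

\begin{proof}
Let $I_1=\bar J$, $I_2$ and $I_3=I_1I_2$ be a parallel quaternionic triple on $TM/T\calf$, with closed basic K\"ahler forms $\omega_1=d\eta$, $\omega_2$, $\omega_3$. For $\bar J_t=\cos t\,I_1+\sin t\,I_2$ the flow $(\calf,\bar J_t)$ is isometric and transversely K\"ahler. The forms
$$\omega=\cos t\,\omega_1+\sin t\,\omega_2,\qquad \Omega=-\sin t\,\omega_1+\cos t\,\omega_2+i\omega_3$$
have types $(1,1)$ and $(2,0)$ for $\bar J_t$, and $\Omega^l\wedge\bar\Omega^l$ is a transverse volume form. The closed basic form $\Psi=\Omega^l\wedge\bar\Omega^{l-1}$ has zero product with all basic forms of type $(1,1)$ or $(2,0)$.

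Suppose that $(\calf,\bar J_t)$ is Sasakian with contact form $\eta'$. Then $d\eta'\wedge\Psi=0$. Since $d\eta=\cos t\,\omega-\sin t\,\re\Omega$, we get
$$d(\eta\wedge\eta'\wedge\Psi)=-\tfrac12\sin t\ \eta'\wedge\Omega^l\wedge\bar\Omega^l .$$
For $0<t<\pi$ this is an exact volume form on $M$, which is impossible.
\end{proof}

\end{document}
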